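\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Lie}{\opn{Lie}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
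\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Casimir operators and $p$-adic $L$-functions]{Casimir operators and $p$-adic $L$-functions for $\mathrm{GSp}(4) \times \mathrm{GL}(2)$ in Coleman families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Graham and Rockwood on four-variable $p$-adic $L$-functions for $\mathrm{GSp}(4) \times \mathrm{GL}(2)$ in Coleman families. It needs no spectral theory or classicality theorem for nearly overconvergent cohomology. A polynomial in the Casimir operator lifts the usual eigenclass of higher Coleman theory to a fixed degree of near holomorphy. An estimate coming from the Klingen Hecke operator then extends the resulting period to nearly overconvergent forms of unbounded degree. The same estimate shows that the $p$-adic $L$-function is a measure when the Klingen slope is zero.
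\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the weight of a modular form is small compared with the gap between the two weights of a generic Siegel form, the critical values of their degree eight $L$-function are cup products in coherent cohomology. Loeffler, Pilloni, Skinner and Zerbes \cite{LPSZ} interpolated these values in the cyclotomic variable for a fixed Klingen-ordinary Siegel form. Using the higher Coleman theory of Boxer and Pilloni \cite{BP}, Loeffler and Zerbes \cite{LZ} let all three weights vary in Coleman families. Their function is confined to the edge of the critical range, where the Eisenstein series in the cup product is overconvergent.

Graham and Rockwood \cite{GR} obtained all four variables. To pair with nearly overconvergent Eisenstein series, they developed a nearly overconvergent version of higher Coleman theory for the Siegel threefold. In this article we show that the small slope hypothesis, which is already part of their theorem, makes such a theory unnecessary.

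\subsection{Statement of the main result}

Let $p$ be an odd prime. Let $\pi$ be a unitary, globally generic, non-CAP cuspidal automorphic representation of $\opn{GSp}_4(\mathbb{A})$, either non-endoscopic or of Yoshida type, and discrete series of weight $k_1 \geq k_2 \geq 3$. Let $\sigma$ be the unitary representation attached to a cuspidal newform of weight $1 \leq c \leq k_1-k_2+1$. Suppose that both are unramified and regular at $p$. We scale the Hecke parameters of $\pi_p$ to have weight $k_1+k_2-3$, and the parameters $\mu_1,\mu_2$ of $\sigma_p$ to have weight $c-1$. Fix a noble $p$-stabilisation of $\sigma$, and a $p$-stabilisation $(\alpha_1,\alpha_2)$ of $\pi$ of small slope:
\[
v_p(\alpha_1)<k_2-2, \qquad h := v_p(\alpha_1\alpha_2)-(k_2-2) < k_1-k_2+1 .
\]
These are the hypotheses of \cite[\S 1.1.1]{GR}.

Let $\cW$ be the weight space of $\Zp^\times$. The two stabilisations lie in Coleman families over sufficiently small affinoid neighbourhoods $U \subset \cW^2$ and $V \subset \cW$ of their weights. Let $\Upsilon \subset U \times V$ be the set of classical points $(x,x')$ at which the specialisations $\pi_x$, $\sigma_{x'}$ satisfy the hypotheses above. The symbols $k_1,k_2,c,\alpha_i,\mu_i$ will refer to the point under consideration, and $k_1,k_2,c$ will also denote the universal characters.

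Let $S$ be the set of primes where $\pi$ or $\sigma$ ramifies. Fix tame test data as in \cite[\S 10.2]{LZ}: an element $\gamma_S \in \opn{GSp}_4(\mathbb{Q}_S)$, and a Schwartz function $\Phi_S$ on $\mathbb{Q}_S^2$ on which $\mathbb{Z}_S^\times$ acts by the inverse of the product of the central characters. We write $\cZ_S$ for the product over $S$ of Novodvorsky's local zeta integrals of these data and the new vectors, each divided by the local $L$-factor.

\begin{theoremx}[{\cite[Theorem A]{GR}}] \label{ThmA}
There is a distribution $\sL_p \in \mathscr{D}^{\opn{la}}(\Zp^\times, \cO(U \times V))$ with the following property. Let $(x,x') \in \Upsilon$, let $j$ be an integer with $k_2+c-2 \leq j \leq k_1-1$, and let $\chi$ be a Dirichlet character of conductor $p^\beta$. Put $w=k_1+k_2+c-4$. Then
\[
\sL_p(x,x')(j+\chi) = \cZ_S \cdot \cE_p \cdot \frac{\Lambda^{\{p\}}(\pi_x \times \sigma_{x'}, \chi^{-1}, j-\tfrac{w}{2})}{\Omega_x}.
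\]
Here $\Lambda^{\{p\}}$ is the completed $L$-function without its factor at $p$, the period $\Omega_x \in \mathbb{C}^\times$ does not depend on $j$, $\chi$ or $x'$, and
\[
\cE_p = \prod_{a,b=1}^2 \frac{1-p^{j-1}\alpha_a^{-1}\mu_b^{-1}}{1-p^{-j}\alpha_a\mu_b} \quad (\beta=0), \qquad \cE_p = G(\chi^{-1})^{-4}p^{4\beta j}(\alpha_1\alpha_2\mu_1\mu_2)^{-2\beta} \quad (\beta \geq 1).
\]
Up to the normalisation of periods, the value of $\sL_p$ at the character $k_1-1$ is the three-variable function of \cite{LZ}. If $\pi_p$ is Klingen-ordinary, then $\sL_p$ is a measure, and it specialises to the measure of \cite{LPSZ}.
\end{theoremx}

\begin{remark}
The article \cite{GR} also contains two separate results, on growth in positive slope and on triple products. We do not treat them. In the Klingen-ordinary case, the growth bound stated there has order $2$, and boundedness is left as an expectation.
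\end{remark}

\subsection{Method of proof}

Let $\eta$ be the family of $\opn{H}^2$-classes supplied by higher Coleman theory. Restricting $\eta$ to a product of modular curves and pairing with the $\opn{GL}_2$-family gives a linear form $\ell$ on overconvergent modular forms. We must extend $\ell$ to nearly overconvergent forms. These are analytic functions on small discs in the affine line of splittings of the Hodge filtration, and the extension takes three steps.

\begin{enumerate}
\item A polynomial in the Casimir operator extends $\ell$ to polynomials of degree at most $m$. Its denominators do not vanish if $m \leq k_1-k_2$.
\item Since $\eta$ is an eigenvector of the Klingen operator, $|\ell(F)|$ is at most a constant times $p^{nh}$ times the supremum of $F$ on discs of radius $p^{-n}$.
\item On such discs, an analytic function differs from its Taylor polynomial of degree $m$ by $O(p^{-n(m+1)})$. So $\ell$ extends to analytic functions if $m+1>h$.
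\end{enumerate}

An integer $m$ meeting both conditions exists exactly when $h<k_1-k_2+1$. This replaces the reductions of the de Rham torsor over Igusa varieties in \cite[\S 4]{GR}, and the slope decompositions, vanishing and classicality results for nearly overconvergent cohomology proved there. The branching laws of \cite[\S 2]{GR} become the single formula \eqref{br}.

The arithmetic results that we quote are higher Coleman theory (Theorem \ref{HCT}), the overconvergence of the one-parameter Eisenstein family, and the zeta integrals of \cite{LPSZ} (Theorem \ref{Nov}). All three are also inputs to \cite{GR}. We use no result proved in \cite{GR}. Nor do we assume the interpolation of the Gauss--Manin connection from \cite{GPR}: the case we need is proved in \S \ref{EisSec}.

Several of the ideas come from earlier work. Splitting operators built from the Casimir are due to \v{C}ap and Sou\v{c}ek \cite{CS}; compare the overconvergent projections of Urban \cite{Urban} and Liu \cite{Liu}. Step (3) follows the pattern of Amice--V\'elu \cite{AV} and Pollack--Stevens \cite{PS}. The pull-back of $\eta$ comes from \cite{LZ}, the coset argument in step (2) appears in \cite[\S 4.1]{Loe}, and the Klingen operator is used to control denominators in \cite[\S 7]{GR}. Nearly holomorphic coefficient sheaves and their archimedean comparison go back to \cite[\S 6]{LPSZ}. Our \S \ref{EisSec} shortens the argument of \cite{GPR}, which extends \cite{AI}, but keeps its strategy.

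\subsection{Notation}

\begin{itemize}
\item We fix $\overline{\mathbb{Q}}_p \cong \mathbb{C}$ and work over a large finite extension $L/\Qp$. Coefficient rings $B$ are reduced affinoid $L$-algebras.
\item Quasi-compact open subspaces are described by their $\Cp$-points, and $\cO_{\Cp}$ is written $O$. Nothing will depend on the choice of a generator of $\Zp(1)$.
\item Characters of $\Zp^\times$ are written additively, and $\dot\kappa$ is the derivative of $\kappa$ at $1$. We call $\kappa$ $r$-analytic if it extends to $\Zp^\times+p^rO$.
\item Norms are supremum norms, taken over $\opn{Sp}B$ as well. The letter $C$ denotes a positive constant which may change from line to line.
\item All Shimura varieties have principal level $M$ away from $p$, with $M$ divisible enough to fix the tame data. Similitude twists are trivialised by the polarisation.
\item We write $\cH$ for the canonical extension of de Rham homology, and $\xi \mapsto \bar\xi$ for its projection to the Lie algebra. We norm $\cH$ by its integral structure at level prime to $p$ \cite{FC}. Homomorphisms of abelian varieties have norm at most $1$.
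\end{itemize}

\section{Nearly overconvergent modular forms}

In this section we define the discs on which our modular forms live, and show that the Eisenstein family is analytic on them.

\subsection{Geometry}

Let $\cX$ be the compactified modular curve. The Hodge--Tate sequence makes $\Lie E$ a line in $T_pE \otimes \Cp$. For $r \geq 1$, let $\cI_r \subset \Lie E$ consist of the vectors congruent modulo $p^r$ to a primitive vector of $T_pE$, and let $\cX_r$ be the locus where $\cI_r$ is non-empty. The $\cX_r$ are affinoid, and are cofinal among strict neighbourhoods of the ordinary locus \cite{Scholze}. An overconvergent form of $r$-analytic weight $\kappa$ is a function on $\cI_r|_{\cX_n}$, for some $n$, which is homogeneous of degree $\kappa$ \cite{Pilloni}.

Suppose that $E \in \cX_n$, and let $v \in T_pE$ be a primitive vector approximating $\Lie E$. Let $E_n \to E$ be the isogeny with $T_pE_n = \Zp v+p^nT_pE$. We use it to identify $\cH(E_n)$ with $\cH(E)$. If $E \in \cX_{n+i}$, then $E_n \in \cX_i$.

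Choose a splitting $\opn{sp} \colon \Lie E \to \cH$ over $\cX_1$, and put
\[
y(E,\xi) = \langle \opn{sp}(\bar\xi),\xi \rangle, \qquad y_n(E,\xi) = p^n y(E_n,\xi) \quad (E \in \cX_{n+1}).
\]
The isogeny multiplies the symplectic form by $p^n$, so $y_n$ is the analogue of $y$ for another splitting. It is thus an affine coordinate on the fibres of $\xi \mapsto \bar\xi$, and $y_{n+1}-y_n = p^n(y_1-y)(E_n,\bar\xi)$. By quasi-compactness there is $R \in p^{\mathbb{Z}}$ such that
\begin{equation} \label{nest}
|y_{n+1}-y_n| \leq Rp^{-n} \qquad (E \in \cX_{n+2},\ \bar\xi \in \cI_1).
\end{equation}
Hence the quasi-compact spaces
\[
\cB_{n,r} = \{ (E,\xi) : E \in \cX_{n+1},\ \bar\xi \in \cI_r,\ |y_n| \leq Rp^{-n} \}
\]
decrease with $n$.

On the residue disc of a cusp, write $\xi = T(\xi_{\opn{can}}+X\omega_{\opn{can}})$, where $\xi_{\opn{can}}$ is the horizontal lift of the canonical tangent vector of the Tate curve. The isogenies above preserve $\xi_{\opn{can}}$. So, after enlarging $R$, the argument for \eqref{nest} shows that the part of $\cB_{n,r}$ over this disc is the union of polydiscs
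\begin{equation} \label{polydisc}
|q|<1, \qquad T \in \Zp^\times+p^rO, \qquad |X| \leq Rp^{-n}.
\end{equation}
The Gauss--Manin connection gives the Maass--Shimura vector field $\delta$ on $\{\bar\xi \neq 0\}$. With the usual choice of signs,
\begin{equation} \label{delta}
\delta = T^2(q\partial_q+XT\partial_T-X^2\partial_X).
\end{equation}

\begin{definition}
Let $\kappa \colon \Zp^\times \to B^\times$ be $r$-analytic. We let $\sN_\kappa$ be the union over $n$ of the spaces of $B$-valued analytic functions on $\cB_{n,r}$ which are homogeneous of degree $\kappa$ in $\xi$ and vanish over the cusps. By homogeneity it does not depend on $r$. We write $\|F\|_n$ for the norm on $\cB_{n,r}$, and say that $F$ has \emph{degree at most $m$} if it is a polynomial of that degree in $y_n$.
\end{definition}

\subsection{Families of Eisenstein series} \label{EisSec}

\begin{proposition} \label{iterate}
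Let $f$ be an overconvergent cusp form of weight $\kappa$ over $B$, and let $\nu \colon \Zp^\times \to B^\times$ be a character. There is a unique $\delta^\nu f \in \sN_{\kappa+2\nu}$ whose expansion at each cusp, where $f=\sum a_nq^n$, is
\[
(\kappa+2\nu)(T) \sum_{l \geq 0} P_l(\dot\nu)X^l \sum_{p \nmid n} \nu(n)n^{-l}a_nq^n, \qquad P_l(i) = \binom{i}{l}\prod_{e=1}^l(\dot\kappa+i-e).
\]
\end{proposition}

\begin{proof}
Extend $\nu$ by zero to a function $\phi$ on $\Zp$. By Amice's theorem, $\phi(t)=\sum c_k\binom{t}{k}$ with $|c_k| \leq Cp^{-\varepsilon k}$ for some $\varepsilon>0$. We show that $\sum c_k\binom{\delta}{k}f$ converges.

Fix a power $b>2/\varepsilon$ of $p$. Choose $r$ and $n$ such that $f$ is defined on $\cB=\cB_{n,r}$ and $\max(p^{-r},Rp^{r-n}) \leq |b!|$. Since $B$ has an orthonormal basis for an equivalent norm, it is enough to estimate $F_k=\binom{\delta}{k}F$ for $F \in \cO(\cB)$ with $\|F\| \leq 1$. As $\delta$ is a bounded operator, $\|F_k\| \leq C^k$.

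By the $q$-expansion principle, the norm $\|\cdot\|_{\opn{ord}}$ on the ordinary part of $\cB$ can be computed on the polydiscs \eqref{polydisc}. On the one centred at $T_0 \in \Zp^\times$, the operator \eqref{delta} differs from $T_0^2q\partial_q$ by an operator of norm at most $|b!|$. Now $T_0^2q\partial_q$ is diagonal with eigenvalues in $\Zp$. A product of $b$ consecutive factors $\delta-i$ therefore has norm at most $|b!|$, and so
\[
\|F_k\|_{\opn{ord}} \leq |b!|^{\lfloor k/b \rfloor}/|k!| \leq Cp^{k/b}.
\]

To leave the ordinary locus, cover $\cB$ by finitely many affinoids with Noetherian rings of definition $A$, each containing a local lift $\opn{Ha}$ of the Hasse invariant. The $\opn{Ha}$-power torsion of each $A/p$ is killed by a fixed power $\opn{Ha}^e$. By induction, $\opn{Ha}^{ei}$ multiplies $A \cap p^iA\langle \opn{Ha}^{-1} \rangle$ into $p^iA$. Hence, for $G \in \cO(\cB)$ and $i \geq 1$,
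\begin{equation} \label{twoconst}
\|G\|_{\opn{ord}} \leq 1 \text{ and } \|G\| \leq p^i \quad \Longrightarrow \quad |G| \leq C|\opn{Ha}|^{-ei} \text{ pointwise.}
\end{equation}
Applied to a multiple of $F_k$, this gives $|F_k| \leq Cp^{k/b}|\opn{Ha}|^{-e'k}$ for a constant $e'$. For large $n'$ we have $|\opn{Ha}|^{-e'} \leq p^{1/b}$ on $\cX_{n'}$. Then $|F_k| \leq Cp^{2k/b}$ on $\cB_{n',r}$, which proves convergence.

By \eqref{delta} and induction on $i$,
\begin{equation} \label{powers}
\delta^if = \kappa(T)T^{2i}\sum_l P_l(i)X^l\sum_n n^{i-l}a_nq^n .
\end{equation}
So for a polynomial $\phi$, the coefficient of $X^lq^n$ in $\phi(\delta)f$ is $\kappa(T)n^{-l}a_n\cdot(P_l(t\partial_t)\phi)(nT^2)$. For $T \in \Zp^\times$ this formula passes to the limit, because the Mahler series of our $\phi$ converges with all its derivatives. This gives the stated expansion.

Finally, \eqref{twoconst} applied to $p^{-i}G$, for all $i$, shows that a function with zero expansions vanishes on $\cB_{n',r}$ for a suitable $n'$. This proves both homogeneity and uniqueness.
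\end{proof}

Let $\cE(\kappa_1,\kappa_2)$ be Katz's $p$-depleted Eisenstein family of weight $\kappa_1+\kappa_2+1$ attached to $\Phi_S$, as in \cite[Theorem 7.6]{LPSZ}. Its expansions have the form
\[
\sum_{u,v \in \mathbb{Z}_{(p)}^\times,\ uv>0} \opn{sgn}(u)u^{\kappa_1}v^{\kappa_2}\Phi'(u,v)q^{uv},
\]
where $\Phi'$ is a prime-to-$p$ Schwartz function depending on the cusp. The family $\cE(0,\kappa)$ is the $p$-depletion of an ordinary family, and is overconvergent \cite[Proposition 10.1.2]{LZ}. We put
\[
\widetilde{\cE}(\kappa_1,\kappa_2) = \delta^{\kappa_1}\cE(0,\kappa_2-\kappa_1) \in \sN_{\kappa_1+\kappa_2+1}.
\]
In this case $P_l(\dot\kappa_1) = l!\binom{\dot\kappa_1}{l}\binom{\dot\kappa_2}{l}$.

Let $a,b \geq 0$ be integers, let $e=\min(a,b)$, and let $\chi$ have finite order. By \eqref{powers}, the form $\widetilde{\cE}(a-\chi,b+\chi)$ has the same expansions as $\delta^e$ applied to the holomorphic series $\cE(a-e-\chi,b-e+\chi)$. It is therefore the restriction of the classical nearly holomorphic Eisenstein series in \cite[Theorem 7.6]{LPSZ}. This series has degree at most $e$, and level $\Gamma_0(p^n)$ at $p$ for large $n$.

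\section{Adic Shimura varieties}

We now recall the eigenclass of higher Coleman theory, lift it by a differential operator, and describe the maps along which it will be pulled back.

\subsection{Geometry}

Let $G=\opn{GSp}_4$ act on $\Lambda=\Zp^4$, with ordered basis $e_1,e_2,f_2,f_1$ and $\langle e_i,f_i \rangle=1$. Let $H=\opn{GL}_2 \times_{\mathbb{G}_m} \opn{GL}_2$ be the subgroup preserving both planes $\langle e_i,f_i \rangle$, and let $K \subset G(\Zp)$ be the upper-triangular Iwahori subgroup. We write $\cX_G$ for a smooth toroidal compactification at level $K$, and $D$ for its boundary. Cone decompositions will be refined whenever a map requires it.

A point of $\cX_G$ identifies $T_pA$ with $\Lambda$ up to $K$, and so gives a Lagrangian plane $\Lie A \subset \Lambda \otimes \Cp$. Call a basis $(b_1,b_2)$ of $\Lie A$ \emph{$r$-admissible} if it is congruent modulo $p^r$ to $(ke_1,kf_2)$ for some $k \in K$. Two such bases differ by a matrix which is congruent modulo $p^r$ to an element of the Iwahori subgroup of $\opn{GL}_2(\Zp)$.

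Fix $r' \geq r \geq 1$ such that $k_1,k_2,c$ are $r$-analytic. Let $\cU \subset \cX_G$ be the locus where an $r'$-admissible basis exists. Let $\cZ$ be the closed locus where the distance from $\Lie A$ to $Ke_1$ is less than $|p^{r'}|$. Both $\cU$ and $\cX_G-\cZ$ are quasi-compact and open. Over $\cU$, put
\[
\cT = \{ (\xi,\zeta) \in \cH \times \wedge^2\Lie A : \bar\xi=b_1 \text{ and } \zeta=b_1 \wedge b_2 \text{ for some $r$-admissible } (b_1,b_2) \}.
\]

\subsection{Results from higher Coleman theory}

Let $\cP$ be the torsor of symplectic frames of $\cH$ adapted to the Hodge filtration. Let $\cP_r \subset \cP|_{\cU}$ be the open subspace of frames which induce an $r$-admissible basis of $\Lie A$. In such a frame, $\xi$ has coordinates $(\mathbf{x},\mathbf{y})$ with $\mathbf{x}$ representing $\bar\xi$, and $\zeta$ has a coordinate $t$. The fibre of $\cT$ is then
\[
\mathbf{x}_1,t \in \Zp^\times+p^rO, \qquad \mathbf{x}_2 \in p\Zp+p^rO, \qquad \mathbf{y} \text{ arbitrary}.
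\]

\begin{definition}
Let $B$ be an $\cO(U)$-algebra. We let $A_m$ be the Banach module of $B$-valued analytic functions on this fibre which are polynomials of degree at most $m$ in $\mathbf{y}$, homogeneous of degree $k_1+k_2-4$ in $\xi$, and homogeneous of degree $1-k_2$ in $\zeta$. We let $\sD_m$ be the sheaf on $\cU$ of continuous equivariant $B$-linear maps $A_m \to \cO_{\cP_r} \widehat{\otimes} B$. Its sections are families of functionals on the fibres of $\cT$.

For an integral weight, the polynomial functions in $A_m$ form an algebraic representation $W_m$. It defines a vector bundle $\sW_m$ on all of $\cX_G$, and there is a restriction map $\sD_m \to \sW_m^\vee$.
\end{definition}

Thus $\sW_0 = \opn{Sym}^{k_1+k_2-4}\omega \otimes (\det\omega)^{1-k_2}$, where $\omega$ is the Hodge bundle, and $\sD_0$ is the sheaf of distributions used in higher Coleman theory.

Put $s=\opn{diag}(p^{-1},1,1,p)$. Translation by $s$ replaces $A$ by the isogenous surface with Tate module $s\Lambda$. The map $(\xi,\zeta) \mapsto (p\xi,p\zeta)$ sends the fibre of $\cT$ at this surface into the fibre at $A$, and we let $s$ act on $\sD_m$ through it. The normalised Klingen operator, computed at a deeper level, is
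\[
u = \sum_{k \in K/(K \cap sKs^{-1})} ks .
\]
On $\sW_m^\vee$ it induces $p^{k_1-3}[KsK]$.

\begin{theorem}[Boxer--Pilloni] \label{HCT}
Let $B=\cO(U)$. For large $r$ and suitable $r'$, there are $\eta \in \opn{H}^2_{\cZ \cap \cU}(\cU,\sD_0(-D))$ and $a \in B^\times$ with $u\eta=a\eta$, such that the following hold at every classical point $x$ of small slope.
\begin{enumerate}
\item Up to a root of unity, $a(x)=\alpha_1\alpha_2/p^{k_2-2}$.
\item The image of $\eta$ with coefficients in $\sW_0^\vee(-D)$ is the restriction of a class in $\opn{H}^2_{\cZ}(\cX_G,\sW_0^\vee(-D))$. The image $\eta_x$ of the latter in $\opn{H}^2(\cX_G,\sW_0^\vee(-D))$ spans the line attached to the $p$-stabilised new vector of $\pi_x$.
\end{enumerate}
\end{theorem}

This is the construction of the family itself: see \cite[\S 6.9]{BP} and \cite[\S 3.4]{LZ}. Part (2) is the classicality theorem \cite[Theorem 5.12.3, Corollary 6.8.4]{BP}, with the slope bounds of \cite[Theorem 1.4.10]{BP2}. Finite-slope cohomology can be computed with arbitrarily small supports, and our support condition is obtained from these by restriction and corestriction. We replace $\eta$ by its translate under $\gamma_S$.

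\subsection{The Casimir operator}

In the universal frame, the Gauss--Manin connection is an $\mathfrak{sp}_4$-valued logarithmic one-form on $\cP$. By Kodaira--Spencer it trivialises the logarithmic tangent bundle, and by flatness it makes $\mathfrak{sp}_4$ act on $\cO_{\cP}$ by derivations. The Casimir element therefore gives a differential operator $\cC$ on $\cP$. It commutes with changes of frame and with Hecke translations, and it preserves the ideal of $D$.

We let $\cC$ act on $\sD_m$ by composition, and on automorphic vector bundles in the same way. After scaling and adding a constant, it acts on the bundle $\opn{Sym}^{n_1-n_2}\omega \otimes (\det\omega)^{n_2}$ of weight $(n_1,n_2)$ by $(n_1-1)^2+(n_2-2)^2$. Put
\[
\lambda_{i,l} = (\dot k_2-2+i-l)^2+(\dot k_1-1-i-l)^2 \qquad (0 \leq l \leq i),
\]
so that
\begin{equation} \label{gap}
\lambda_{0,0}-\lambda_{i,l} = 2i(\dot k_1-\dot k_2+1-i)+2l(\dot k_1+\dot k_2-3-l).
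\end{equation}
Call $m$ \emph{good} for $B$ if \eqref{gap} is a unit of $B$ whenever $1 \leq i \leq m$. At a classical weight every $m \leq k_1-k_2$ is good, since \eqref{gap} is then positive. In particular $m_0=\lfloor h \rfloor$ is good at the given point. We take $U$ small enough that $m_0$ is good for $\cO(U)$ and $|a|=p^{-h}$ everywhere on $U$.

\begin{proposition} \label{split}
If $m$ is good, then restriction $\sD_m(-D) \to \sD_0(-D)$ has a unique $B$-linear section $\Sigma_m$ which commutes with $\cC$. It commutes with $u$, with base change, and with lowering $m$. The same holds for $\sW_m^\vee(-D) \to \sW_0^\vee(-D)$ on $\cX_G$, compatibly with restriction.
\end{proposition}

\begin{proof}
Filter $A_m$ by the degree in $\mathbf{y}$. Local splittings of the Hodge filtration split this filtration, so $\sD_m$ is an iterated extension of the sheaves dual to the $\opn{gr}_iA_m$. The unipotent radical acts trivially on $\opn{gr}_iA_m$. Hence $\cC$ acts on the dual sheaf through a central element of the enveloping algebra of the Levi subgroup.

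For large integral weights, the polynomial part of $\opn{gr}_iA_m$ gives the bundle
\begin{equation} \label{graded}
\opn{Sym}^{k_1+k_2-4-i}\omega \otimes \opn{Sym}^i\omega^\vee \otimes (\det\omega)^{1-k_2}.
\end{equation}
By Clebsch--Gordan, its dual is the sum of the bundles of weight $(k_2-1+i-l,3-k_1+i+l)$ for $0 \leq l \leq i$. So it is killed by $\prod_l(\cC-\lambda_{i,l})$. On $\opn{gr}_iA_m$ this product is a matrix of differential operators in $\mathbf{x}_2/\mathbf{x}_1$, of bounded order and with coefficients polynomial in $\dot k_1,\dot k_2$. It therefore vanishes in every weight.

It follows that
\[
\prod_{1 \leq i \leq m}\ \prod_{0 \leq l \leq i} \frac{\cC-\lambda_{i,l}}{\lambda_{0,0}-\lambda_{i,l}}
\]
kills the kernel of $\sD_m \to \sD_0$ and induces the identity on $\sD_0$. It thus defines a section, whose image is the kernel of $\cC-\lambda_{0,0}$. This description gives uniqueness and all the compatibilities. The proof for $\sW_m^\vee$ is the same.
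\end{proof}

\subsection{Maps from modular curves}

Define $\gamma,w_1 \in \opn{Sp}_4(\Zp)$ by their effect on the basis $(e_1,e_2,f_2,f_1)$: they send it to $(e_1+e_2,e_2,f_2-f_1,f_1)$ and $(e_1,-f_2,e_2,f_1)$ respectively. Then $\gamma_n=\gamma w_1s^n$ sends it to
\[
\bigl(p^{-n}(e_1+e_2),\ f_1-f_2,\ e_2,\ p^nf_1\bigr).
\]
Let $K_0 \subset H(\Zp)$ be the principal congruence subgroup of level $p$, and put $K_n=K_0 \cap \gamma_nK\gamma_n^{-1}$. Let $\cY_n$ be a smooth toroidal compactification of the Shimura variety for $H$ of level $K_n$, and let $\iota_n \colon \cY_n \to \cX_G$ be translation by $\gamma_n$. It sends $(E_1,E_2)$ to the surface $A$ with Tate module $\gamma_n\Lambda$. We identify $\cH(A)$ with $\cH(E_1) \oplus \cH(E_2)$, and write $\xi=(\xi_1,\xi_2)$.

\begin{lemma} \label{geom}
Let $n \geq 0$.
\begin{enumerate}
\item We have $[K_0:K_n]=p^{4n}$, and conjugation by $\gamma_n^{-1}$ induces a bijection $K_n/K_{n+1} \to K/(K \cap sKs^{-1})$.
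\item We have $\iota_n^{-1}(\cZ) \subset \iota_n^{-1}(\cU)$.
\item On $\iota_n^{-1}(\cU)$ we have $E_i \in \cX_{n+1}$, and $p^n$ times the $i$-th projection is a homomorphism $A \to (E_i)_n$. If $(\xi,\zeta) \in \cT$, then
\[
p^n\bar\xi_i \in \cI_r, \qquad (p^n\bar\xi_1 \wedge p^n\bar\xi_2)/(p^n\zeta) \in \Zp^\times+p^rO .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_0$ is transitive on $e_1+e_2+p\Lambda$, so $\gamma_0^{-1}K_0\gamma_0 \subset K$ is transitive on the lines spanned by $Ke_1=\Zp^\times e_1+p\Lambda$. The stabiliser of $\Zp e_1$ in $K$ lies in $s^nKs^{-n}$. Hence $K_0$ acts transitively on the $p^{4n}$ cosets of $K \cap s^nKs^{-n}$, with stabiliser $K_n$. The map in (1) is then an injection between two sets of $p^4$ elements.

The $i$-th projection of $p^n\gamma_n\Lambda$ is $\Lambda_i=\Zp e_i+p^n\Zp f_i$. Suppose that $\bar\xi \in \Lie A$ lies in $\gamma_n(Ke_1+p^d\Lambda_O)$ for some $d \geq 1$. Then
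\begin{equation} \label{close}
p^n\bar\xi_i \in \Zp^\times e_i+p\Lambda_i+p^d\Lambda_{i,O}.
\end{equation}
So $p^n\bar\xi_i \in \cI_d$, $E_i \in \cX_{n+1}$ and $T_p(E_i)_n=\Lambda_i$.

Moreover $\Lambda_2 \subset \gamma_n\Lambda$ and $e_2=\gamma_nf_2$, so $p^n\bar\xi_2 \in \gamma_n(\Zp^\times f_2+p\Lambda+p^d\Lambda_O)$. As $\Lie A$ is isotropic, $(\bar\xi,p^n\bar\xi_2)$ is a $d$-admissible basis for the lattice $\gamma_n\Lambda$. Taking $d=r'$ gives (2). Taking $d=r$ gives (3), since $\bar\xi \wedge p^n\bar\xi_2$ and $\zeta$ are then the determinants of two $r$-admissible bases.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic periods}

In this section $B$ is an $\cO(U \times V)$-algebra, $\kappa=k_1-k_2+2-c$, and $f$ is the overconvergent cusp form of weight $c$ attached to the family through $\sigma$. We construct the linear form $\ell \colon \sN_\kappa \to B$ and compute it at classical points.

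\subsection{Forms of bounded degree}

Let $m$ be good, and put $\tilde\eta=\Sigma_m\eta$. By Proposition \ref{split}, $u\tilde\eta=a\tilde\eta$. For $F \in \sN_\kappa$ of degree at most $m$, define
\begin{equation} \label{br}
\opn{br}(F)(\xi,\zeta) = F(\xi_1)\,f(\bar\xi_2)\left(\frac{\bar\xi_1 \wedge \bar\xi_2}{\zeta}\right)^{k_2-3}\opn{KS}(\zeta^{-2}),
\end{equation}
where $\opn{KS} \colon (\det\omega)^2 \to \Omega^2(\log)$ is the Kodaira--Spencer isomorphism for $H$. This has degree $k_1+k_2-4$ in $\xi$ and degree $1-k_2$ in $\zeta$.

Let $n$ be so large that $F$ and $f$ are defined on $\cB_{n,r}$. By Lemma \ref{geom}(3), the function $\opn{br}(F)(p^n\xi,p^n\zeta)$ is analytic on $\iota_n^*\cT$. Contracting it with $\iota_n^*\tilde\eta$ gives a class with values in $\Omega^2_{\cY_n}$. By Lemma \ref{geom}(2) the support of this class is closed in $\cY_n$, so we may apply the Serre trace:
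\[
\ell_{m,n}(F) = a^{-n}\opn{tr}_{\cY_n}\bigl\langle \iota_n^*\tilde\eta,\ \opn{br}(F)(p^n\xi,p^n\zeta) \bigr\rangle \in B .
\]

\begin{proposition} \label{estimate}
The element $\ell_m(F)=\ell_{m,n}(F)$ does not depend on $n$. There is a constant $C$, independent of $n$ and $F$, such that
\[
|\ell_m(F)| \leq Cp^{nh}\|F\|_n .
\]
For $m=m_0$, the constant is also independent of $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{geom}(1), at a sufficiently deep level $K' \trianglelefteq K_n$ we have
\[
a\,\gamma_n\tilde\eta = \gamma_nu\tilde\eta = \sum_{g \in K_n/K_{n+1}} g\gamma_{n+1}\tilde\eta .
\]
Both $\opn{br}(F)$ and the trace are invariant under $K_n$, and pull-back multiplies the trace by the degree. Pairing with $\opn{br}(F)$ and dividing by $[K_n:K']=[K_n:K_{n+1}][K_{n+1}:K']$ gives $\ell_{m,n}=\ell_{m,n+1}$.

For the estimate, fix $R_0$ larger than the norm of $\bar\xi$ on $\cT$. Let $\sD_m^+ \subset \sD_m$ consist of the sections whose value on any test function, at any classical point, is bounded by the supremum of that function on $\{\|\xi\| \leq R_0\} \subset \cT$. Then $\sD_m=\sD_m^+[1/p]$. Since $\cU$ and $\cU-\cZ$ are quasi-compact, cohomology with supports commutes with this colimit. So a fixed multiple of $\tilde\eta$ comes from $\opn{H}^2_{\cZ \cap \cU}(\cU,\sD_m^+)$. For $m=m_0$ we can choose it over $\cO(U)$. It now suffices to bound $\ell_m(F)$ at each point of $\opn{Sp}B$, with a uniform constant, so we may assume that $B=L$.

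Let $(\xi,\zeta) \in \iota_n^*\cT$ satisfy $\|\xi\| \leq R_0$. By Lemma \ref{geom}(3), the vector $p^n\xi_1$ has norm at most $R_0$ in $\cH((E_1)_n)$. Hence $|y_n(p^n\xi_1)| \leq Cp^{-n}$. As $F$ has degree at most $m$, we get $|F(p^n\xi_1)| \leq C\|F\|_n$. The same lemma, with the quasi-compactness of $\cI_r$, bounds the other factors of \eqref{br} independently of $n$. Here we measure $\opn{KS}((p^n\zeta)^{-2})$ in the integral structure of level prime to $p$.

To be precise, let $\mathfrak{Y}$ be the smooth projective $\cO_L$-model of the compactified Shimura variety for $H$ of level prime to $p$. It is a union of products of modular curves. Let $\rho \colon \cY_n \to \mathfrak{Y}$ be the natural map. Both $F$ and $f$ vanish at the cusps, so Schwarz's lemma on \eqref{polydisc} shows that our bounds survive division by local equations of the cusps. We conclude that, after scaling by a factor of size $C\|F\|_n$, the contracted class comes from
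\[
\opn{H}^2\bigl(\cY_n,\ \cO^+ \otimes \rho^{-1}\Omega^2_{\mathfrak{Y}/\cO_L}\bigr).
\]

It remains to see that the trace is integral on this group. The ringed space $(\cY_n,\cO^+)$ is the inverse limit of the completions of the flat projective models $\rho \colon \mathfrak{Y}' \to \mathfrak{Y}$ of $\cY_n$. So any class comes from $\opn{H}^2(\mathfrak{Y}',\rho^*\Omega^2_{\mathfrak{Y}/\cO_L})$ for one of them. Since $\mathfrak{Y}$ is regular, $R\rho_*\cO$ is a perfect complex, and taking the trace of multiplication gives a map $R\rho_*\cO \to \cO_{\mathfrak{Y}}$. On the generic fibre $R\rho_*\cO=\rho_*\cO$, because $\cY_n$ resolves the quotient singularities of a finite cover, and our map is the usual trace. The Serre trace of the class thus factors through $\opn{H}^2(\mathfrak{Y},\Omega^2_{\mathfrak{Y}/\cO_L}) \to \cO_L$. As $|a^{-n}|=p^{nh}$, the estimate follows.
\end{proof}

\subsection{Forms of unbounded degree}

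For $F \in \sN_\kappa$ and large $n$, let $F^{[n]}$ be the Taylor polynomial of $F$ of degree $m_0$ in the coordinate $y_n$. It is an element of $\sN_\kappa$ defined on $\cB_{n,r}$.

\begin{proposition} \label{extend}
The limit $\ell(F)=\lim_n\ell_{m_0}(F^{[n]})$ exists, is $B$-linear, and commutes with base change. Moreover:
\begin{enumerate}
\item if $m \geq m_0$ is good for $B$ and $F$ has degree at most $m$, then $\ell(F)=\ell_m(F)$;
\item if $h=0$, then $|\ell(F)|$ is at most a constant, independent of $B$, times the norm of the $q$-expansions of $F$ at $X=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be defined on $\cB_{n_0,r}$, and let $n \geq n_0$. By \eqref{nest}, over $\cX_{n+1}$ the function $F$ is analytic on the discs $|y_n| \leq Rp^{-n_0}$. Cauchy's inequality gives
\[
\|F-F^{[n]}\|_n \leq p^{-(n-n_0)(m_0+1)}\|F\|_{n_0}.
\]
The same bound then holds for $\|F^{[n+1]}-F^{[n]}\|_{n+1}$. By Proposition \ref{estimate}, consecutive terms of our sequence differ by $O(p^{n(h-m_0-1)})$, which tends to zero.

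In (1), the form $\ell_m$ extends $\ell_{m_0}$ by Proposition \ref{split}, and $\ell_m(F-F^{[n]}) \to 0$ by the same two estimates.

In (2) we have $|\ell(F)| \leq C\lim_n\|F\|_n$. For fixed $n$, compactness shows that this limit is at most the norm of $F$ on the ordinary part of $\cB_{n,r}$. That norm is computed on \eqref{polydisc}, and tends to the norm at $X=0$ as $n$ grows.
\end{proof}

\subsection{The archimedean period}

Fix $(x,x') \in \Upsilon$, and let $B$ be its residue field. By \cite{Harris}, the class $\eta_x$ has a Dolbeault representative given by a $K_\infty$-equivariant map $\wedge^2\mathfrak{p}^- \otimes W_0 \to \pi_x$. Here $K_\infty=U(2)$, and $\mathfrak{p}^-$ is the antiholomorphic tangent space. Let $\varphi$ be the value of this map on the tensor product of a fixed basis of $\wedge^2\mathfrak{p}_H^-$ with the monomial $\mathbf{x}_1^{\kappa+k_2-3}\mathbf{x}_2^{c+k_2-3}$, written in a frame adapted to $H$. Let $a_0=p^{3-k_1}a(x)$ be the eigenvalue of $[KsK]$ on $\varphi$.

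\begin{proposition} \label{arch}
Let $F \in \sN_\kappa$ be the restriction of a classical nearly holomorphic form of degree less than $\kappa$, whose level at $p$ is $\Gamma_0(p^n)$ for large $n$. Then, for large $n$,
\[
\ell(F) = C_x\,p^{4n}a_0^{-n}\int_{Z_G(\mathbb{A})H(\mathbb{Q})\backslash H(\mathbb{A})} \varphi(g\gamma_n)F(g_1)f(g_2)\,dg ,
\]
where $F$ and $f$ are viewed as automorphic forms with unitary central characters, and $C_x \neq 0$ depends only on $x$.
\end{proposition}

\begin{proof}
The integer $m=k_1-k_2$ is good at $x$, and is at least $m_0$ and at least $\kappa-1$. So $\ell(F)=\ell_m(F)$ by Proposition \ref{extend}(1).

For large $n$, both $F$ and $f$ are classical forms on $\cY_n$, because $K_n$ preserves the lattices $\Lambda_i$. By \eqref{close}, they agree on $\iota_n^{-1}(\cU)$ with the overconvergent forms of the same names. The bound on the degree makes \eqref{br} a polynomial in $\xi$, so $\opn{br}(F)$ is a global section of $\iota_n^*\sW_m \otimes \Omega^2(\log)$. Since $\Sigma_m$ is a map of sheaves on all of $\cX_G$, Theorem \ref{HCT}(2) gives
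\[
\ell(F) = a_0^{-n}\opn{tr}_{\cY_n}\langle \iota_n^*\Sigma_m\eta_x,\ \opn{br}(F) \rangle .
\]
This expression is algebraic, and we compute it over $\mathbb{C}$.

There $\Sigma_m$ is an invariant holomorphic differential operator. It acts on rapidly decreasing Dolbeault forms through the enveloping algebra. Thus $\Sigma_m\eta_x$ is represented by a $K_\infty$-equivariant map $\wedge^2\mathfrak{p}^- \otimes W_m \to \pi_x$ extending the representative of $\eta_x$. The Hodge decomposition gives $W_m=\bigoplus_i\opn{gr}_iW_m$ as a representation of $K_\infty$.

We claim that the map vanishes on the summands with $i \geq 1$. Up to a global sign, the weights of $\wedge^2\mathfrak{p}^-$ are $(3,1)$, $(2,2)$ and $(1,3)$. By \eqref{graded}, the weights of $\wedge^2\mathfrak{p}^- \otimes \opn{gr}_iW_m$ have both coordinates in $[2-k_2-i,\,k_1-i]$. For $1 \leq i \leq m$ these have absolute value less than $k_1$. On the other hand, $\pi_{x,\infty}$ restricts to $\opn{Sp}_4(\mathbb{R})$ as the sum of a generic discrete series and its dual. By Blattner's formula, the highest weights of the $K_\infty$-types of the former lie in
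\[
(k_1,2-k_2)+\mathbb{Z}_{\geq 0}\{(2,0),(1,1),(0,-2)\}.
\]
So every $K_\infty$-type of $\pi_{x,\infty}$ has a weight with a coordinate of absolute value at least $k_1$. This proves the claim.

Only the restriction of $\opn{br}(F)$ to the Hodge splitting therefore contributes. This restriction is the product of the real-analytic forms $F$ and $f$ with the monomial defining $\varphi$. The Serre trace is integration over $\cY_n(\mathbb{C})$, up to a fixed constant \cite[Proposition 3.8]{Harris}. Passing to an adelic integral introduces the factor $[K_0:K_n]=p^{4n}$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

\subsection{Zeta integrals}

Keep the point $(x,x') \in \Upsilon$, and let $j,\chi$ be as in Theorem \ref{ThmA}. Let $Z_p$ be Novodvorsky's zeta integral at $p$, viewed as a linear form on $\pi_{x,p}$. Its other arguments are the $p$-stabilised vector of $\sigma_{x'}$ and the Schwartz function $\Phi_p=\Phi_{p,\chi^{-1},\chi}$ of \cite[Definition 7.5]{LPSZ}, and it is evaluated at the twist $\chi^{-1}$ and the point $j-w/2$. The partial Fourier transform of $\Phi_p$ is supported on $\Zp^\times \times \Zp^\times$.

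Write $\pi_{x,p}$ as an induction from the Klingen parabolic $P$, in such a way that the principal series $\tau$ on the $\opn{GL}_2$-factor of the Levi subgroup corresponds to $(\alpha_1,\alpha_2)$. Let $\overline{N}$ be the opposite unipotent radical. For $v \in \tau$ and a compact open subset $Q \subset \overline{N}$, let $\varphi_{v,Q}$ be the function supported on $PQ$ and equal to $v$ on $Q$.

\begin{theorem}[{\cite[\S 8.5, Propositions 8.15 and 9.3]{LPSZ}}] \label{Nov}
Let $F=\widetilde{\cE}(k_1-1-j-\chi,\ j+\chi-k_2-c+2)$.
\begin{enumerate}
\item The integral in Proposition \ref{arch} equals
\[
C_x' \cdot \cZ_S \cdot \Lambda^{\{p\}}(\pi_x \times \sigma_{x'},\chi^{-1},j-\tfrac{w}{2}) \cdot Z_p(\gamma_n\varphi_p).
\]
\item If $v_0 \in \tau$ is the spherical vector and $Q \subset \overline{N}$ is a sufficiently small principal congruence subgroup, then
\[
Z_p(\gamma\varphi_{v_0,Q}) = C_x'' \cdot \opn{vol}(Q) \cdot \cE_p .
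\]
\end{enumerate}
The constants $C_x'$ and $C_x''$ are non-zero and depend only on $x$.
\end{theorem}

Part (1) is Novodvorsky's formula with Moriyama's evaluation at infinity. In part (2), $\cE_p$ arises as the inverse of the $\gamma$-factor of $\tau \times \sigma_{x',p}$ twisted by $\chi^{-1}$. Neither part involves any condition on slopes. In Appendix \ref{App} we pass from the Klingen-level vector in (2) to the Iwahori-level vector $\varphi_p$.

\subsection{Proof of Theorem \ref{ThmA}}

Let $\cW' \subset \cW$ be affinoid, with universal character $\mathbf{j}$, and take $B=\cO(U \times V \times \cW')$. The form $\widetilde{\cE}(k_1-1-\mathbf{j},\ \mathbf{j}-k_2-c+2)$ has weight $\kappa$, so we may put
\[
\sL_p = \ell\bigl(\widetilde{\cE}(k_1-1-\mathbf{j},\ \mathbf{j}-k_2-c+2)\bigr).
\]
By compatibility with base change, these elements glue to a function on $U \times V \times \cW$. By the Amice transform, this is a locally analytic distribution on $\Zp^\times$ with values in $\cO(U \times V)$.

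At a point $(x,x',j+\chi)$ as in the theorem, the Eisenstein series is classical of degree less than $\kappa$, by \S \ref{EisSec}. Proposition \ref{arch}, Theorem \ref{Nov}(1) and Proposition \ref{local} now give the interpolation formula, with $\Omega_x^{-1}=C_xC_x'C_x'''$.

At $\mathbf{j}=k_1-1$ the Eisenstein family is overconvergent, so the period involves only $\eta$. Up to the degree of a change of level, it is the pull-back pairing by which the function of \cite[Definition 10.6.2]{LZ} is defined.

Finally, suppose that $\pi_p$ is Klingen-ordinary. Its smallest Klingen slope is $0$ and all the others are at least $k_1-k_2+1$, so $h=0$. At $X=0$ the expansions of $\widetilde{\cE}$ are bounded independently of $\cW'$. By Proposition \ref{extend}(2), $\sL_p$ is a bounded function on $U \times V \times \cW$, that is, a measure. A measure is determined by its values at $j+\chi$ for one $j$ and all $\chi$. So the specialisation of $\sL_p$ agrees with the measure of \cite[Theorem B]{LPSZ}, once the tame data, the period and the shift of variable are matched. \qed

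\appendix

\section{A local zeta integral computation} \label{App}

\subsection{From Klingen to Iwahori level}

We keep the notation of Theorem \ref{Nov}, and write $n(b)=\left(\begin{smallmatrix} 1 & b \\ 0 & 1 \end{smallmatrix}\right)$.

\begin{proposition} \label{local}
For large $n$ we have $p^{4n}a_0^{-n}Z_p(\gamma_n\varphi_p)=C_x'''\cE_p$, where $C_x''' \neq 0$ depends only on $x$.
\end{proposition}

\begin{proof}
For $v \in \tau$, consider the distribution $Q \mapsto Z_p(\gamma\varphi_{v,Q})$ on $\overline{N}$. It is invariant near $1$ under a small open subgroup of $\gamma^{-1}(\opn{SL}_2 \times \opn{SL}_2)\gamma$. Such a subgroup has an open orbit through the base point of $P \backslash G$, since the orbit of $e_1+e_2$ is open, and it preserves Haar measure there. Hence there is a linear form $\lambda$ on $\tau$ such that
\[
Z_p(\gamma\varphi_{v,Q}) = \opn{vol}(Q)\lambda(v)
\]
for all sufficiently small neighbourhoods $Q$ of $1$. Theorem \ref{Nov}(2) says that $\lambda(v_0)=C_x''\cE_p$.

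Let $I \subset \opn{GL}_2(\Zp)$ be the Iwahori subgroup. Let $v_I \in \tau^I$ be supported on the product of the Borel subgroup and $I$, and put $Q_0=K \cap \overline{N}$. By regularity, $\varphi_p$ is a multiple of $\varphi_{v_I,Q_0}$. We may assume that they are equal. Then $a_0^{-n}w_1s^n\varphi_p=\varphi_{w_1v_I,Q_n}$, where $Q_n=s^nQ_0s^{-n}$ has index $p^{4n}$ in $Q_0$. So the quantity in the proposition is $\opn{vol}(Q_0)\lambda(w_1v_I)$.

The element $\gamma^{-1}(n(b),1)\gamma$ is a transvection along $e_1-e_2$. It lies in $P$, and acts on $\tau$ as $n(b)$. The support of the partial Fourier transform of $\Phi_p$ shows that $\Phi_p$ is fixed by $n(\Zp)$ and killed by $\sum_{b \in p^{-1}\Zp/\Zp}n(b)$. By the invariance of $Z_p$, the form $\lambda$ has the same two properties. So does the unramified Whittaker functional $\opn{Wh}$ on $\tau$.

Both forms therefore kill $v_1=\opn{diag}(p^{-1},1)v_0$, which is fixed by $n(p^{-1}\Zp)$. Since $v_0$ and $v_1$ span $\tau^I$, the two forms are proportional on $\tau^I$. Applying this to $\sum_{b \bmod p}n(b)w_1v_I \in \tau^I$ gives
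\[
\lambda(w_1v_I) = \frac{\opn{Wh}(w_1v_I)}{\opn{Wh}(v_0)}\,\lambda(v_0).
\]
The ratio depends only on $\tau$ and $v_I$. It is non-zero, because the Jacquet integral for $\opn{Wh}(w_1v_I)$ is the integral of a non-zero constant over $p\Zp$.
\end{proof}

\end{document}
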